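\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.12in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{claim}{Claim}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb Z_{\ge0}}
\newcommand{\RR}{\mathbb R}
\newcommand{\Aaff}{\mathbb A}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nash}{Nash}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\chr}{char}

\title[Isolated Counterexamples by Perturbation of Cones]{Isolated Counterexamples to Nash Iteration\\by Perturbation of Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Zuo showed that iterated Nash blowups need not resolve an isolated singularity, even a normal Gorenstein one. We give short proofs of both of their theorems in every characteristic. For the normal examples, their computer-found chart paths are replaced by two general lemmas. The first shows that the known recurring cones remain counterexamples after any small enlargement. The second provides small enlargements that are Gorenstein with an isolated singularity.
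\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$. The \emph{Nash blowup} $\Nash(X)$ of a $d$-dimensional variety $X\subset\Aaff^n_k$ is the closure in $X\times\operatorname{Gr}(d,n)$ of the set of pairs $(x,T_xX)$ with $x$ smooth. Normalizing it gives the \emph{normalized Nash blowup}. Both operations commute with passage to open subsets and leave smooth varieties unchanged. Affine open subsets will be called \emph{charts}.

Semple and Nash asked whether repeated Nash blowups eventually produce a smooth variety. In characteristic zero this is true for curves, by Nobile~\cite{nobile}, and the normalized version is true for surfaces, by Spivakovsky~\cite{spivakovsky}. Castillo, Duarte, Leyton-\'Alvarez, and Liendo found toric counterexamples to both versions in dimensions four and higher~\cite{counterexamples}, and then to the ordinary version in dimension three~\cite{ordinary3}.

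In what follows, a \emph{cone} in $M_\RR=M\otimes\RR$, for a lattice $M$, is always rational polyhedral, pointed and full-dimensional. For a cone $K$, put $S_K=K\cap M$ and $X_K=\Spec k[S_K]$. The four-dimensional examples of~\cite{counterexamples} come from the cones spanned by the following columns:
\begin{equation}\label{eq:cones}
K_1=\Cone\begin{pmatrix}
1&0&0&0&2&1\\0&1&0&0&3&3\\0&0&1&0&-2&-1\\0&0&0&1&-1&-1
\end{pmatrix},\qquad
K_p=\Cone\begin{pmatrix}
1&0&1&0&0\\0&1&p-1&0&p\\0&0&p&0&p\\0&0&0&1&1
\end{pmatrix}\quad(p=2,3).
\end{equation}
Let $K_*$ be $K_p$ if $\chr k=p\in\{2,3\}$, and $K_1$ otherwise. The singular variety $X_{K_*}$ reappears as a chart of one of its own normalized Nash iterates. If $\chr k\notin\{2,3\}$, it also reappears in its ordinary Nash blowup (see Lemma~\ref{lem:recurrence}). Hence, for these operations, \emph{a variety that has $X_{K_*}$ as a chart of some iterate has no smooth iterate}: arbitrarily late iterates are singular, whereas smoothness would persist.

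The singularities of $X_{K_*}$ are not isolated, and the same authors asked whether isolated counterexamples exist~\cite[Section~4.3]{computational}. Chen and Zuo~\cite{chen-zuo} settled this with the following results.

\begin{theorem}[Chen--Zuo]\label{thm:prescribed}
Let $M\cong\ZZ^d$ with $d\ge1$, and let $K\subset M_\RR$ be a cone. There is a $d$-dimensional affine variety $X(K)$, with exactly one singular point and with normalization $\Aaff^d_k$, such that $X_K$ is a chart of the normalized Nash blowup of $X(K)$. If $\chr k=0$, then $X_K$ is already a chart of $\Nash(X(K))$.
\end{theorem}

The choice $K=K_*$ gives nonnormal counterexamples.

\begin{corollary}[Chen--Zuo]
Some nonnormal affine fourfold over $k$, with an isolated singularity and normalization $\Aaff^4_k$, has no smooth normalized Nash iterate and, if $\chr k=0$, no smooth ordinary Nash iterate.
\end{corollary}

\begin{theorem}[Chen--Zuo]\label{thm:normal}
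Some normal Gorenstein affine toric fourfold over $k$, with an isolated singularity, has no smooth normalized Nash iterate and, if $\chr k\notin\{2,3\}$, no smooth ordinary Nash iterate.
\end{theorem}

This note gives simpler proofs of both theorems. For Theorem~\ref{thm:prescribed} we keep three ideas of~\cite{chen-zuo}: a lattice basis inside $K$, a subsemigroup of $\NN^d$ with finite complement, and the exchange of a vector $u$ for $u+h$ or $u+ph$. We define the semigroup by a single formula, which removes the degree estimates and the indecomposability argument.

For Theorem~\ref{thm:normal} the method is different. Chen and Zuo start from two cyclic quotients found by a computer search and join them to the recurring charts by nine arrows. These are checked by enumeration, using six tables and Hilbert bases with up to $31$ elements. We observe instead that after a few rounds of the recurrence, the cone of the chart contains $K_*\setminus\{0\}$ in its interior. If the initial cone is enlarged slightly, the added lattice points lie so deep in that final cone that they cannot affect the chart. It then suffices to find a slight enlargement that is Gorenstein and smooth away from the origin. Like~\cite{chen-zuo}, we take the published recurrences of~\cite{counterexamples} as input. No result of~\cite{chen-zuo} is used, and no further Hilbert basis is computed.

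Section~\ref{sec:toric} recalls the chart formula and the recurrences. Theorem~\ref{thm:prescribed} is proved in Section~\ref{sec:prescribed} and, independently, Theorem~\ref{thm:normal} in Section~\ref{sec:normal}.

\section{Toric charts and the known recurrences}\label{sec:toric}

By a \emph{semigroup} we mean a finitely generated submonoid $P\subset M\cong\ZZ^d$ that generates $M$ as a group. The normalization of $X_P=\Spec k[P]$ corresponds to the saturation $\overline P=\Cone(P)\cap M$. A \emph{$k$-basis} in $P$ is a $d$-element subset $A\subset P$ that gives a basis of $M\otimes k$. For $x\in M$ and $a\in A$, let $[x:a]\in k$ be the coefficient of $a$ when $x$ is expanded in this basis. Define
\[
\Gamma_A(P)=\bigl\langle\,P\cup\{x-a: x\in P,\ a\in A,\ [x:a]\ne0\}\,\bigr\rangle_{\NN}.
\]
This construction is monotone: $A\subset P\subset P'$ implies $\Gamma_A(P)\subset\Gamma_A(P')$.

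The next lemma is the standard chart formula; see~\cite{gonzalez-teissier,grigoriev-milman,duarte-prime}. We include a proof because we do not require $A$ to lie in the Hilbert basis.

\begin{lemma}\label{lem:chart}
The variety $X_{\Gamma_A(P)}$ is a chart of $\Nash(X_P)$.
\end{lemma}

\begin{proof}
Let $G\supset A$ be a finite generating set of $P$. If $x\in P$ and $[x:a]\ne0$, then some $g\in G$ occurring in a decomposition of $x$ has $[g:a]\ne0$, and $x-a=(g-a)+(x-g)$. So $\Gamma_A(P)$ is generated by $G$ and the differences $g-a$ with $[g:a]\ne0$.

Embed $X_P$ in $k^G$ by the monomials $\chi^g$. At a point $y$ of the dense torus, the tangent space consists of the vectors $\xi=(\lambda(g)\chi^g(y))_{g\in G}$ with $\lambda\in\operatorname{Hom}(M,k)$. Its equations are therefore
\[
\xi_g=\sum_{a\in A}[g:a]\,\chi^{g-a}(y)\,\xi_a\qquad(g\in G\setminus A).
\]
The coefficients here are the coordinates on the standard chart of the Grassmannian indexed by $A$. Over that chart, $\Nash(X_P)$ is thus affine, and its ring is the subalgebra of $k[M]$ generated by all $\chi^g$ and $[g:a]\chi^{g-a}$. This is $k[\Gamma_A(P)]$.
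\end{proof}

For cones $L,L'$ in the same space $M_\RR$, we write $L\to L'$, and speak of a \emph{step}, if $L'=\Cone(\Gamma_A(S_L))$ for some $k$-basis $A\subset S_L$. The step is \emph{saturated} if $\Gamma_A(S_L)=S_{L'}$. Every step satisfies $L\subset L'$. Automorphisms of $M$ carry steps to steps and saturated steps to saturated steps.

In $M=\ZZ^4$, consider the unimodular matrices
\[
U_1=\begin{pmatrix}-1&0&-2&1\\0&-1&-3&0\\1&0&2&0\\0&1&2&0\end{pmatrix},\qquad
U_p=\begin{pmatrix}1&1&-1&0\\0&0&0&1\\p&0&-1&p\\0&-1&1&0\end{pmatrix}\quad(p=2,3).
\]
Whenever one of the cones in~\eqref{eq:cones} is under discussion, $h_j$ denotes the $j$-th column of its matrix.

\begin{lemma}[{Castillo--Duarte--Leyton-\'Alvarez--Liendo \cite[Section~2]{counterexamples}}]\label{lem:recurrence}
The varieties $X_{K_1}$, $X_{K_2}$, $X_{K_3}$ are singular, and the following hold.
\begin{enumerate}
\item If $\chr k\notin\{2,3\}$, there is a saturated step $K_1\to U_1K_1$.
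\item If $\chr k=p\in\{2,3\}$, the $k$-basis $\{h_1,h_2,h_4,b\}$, where $b=(0,1,1,1)$, gives a step
\[
K_p\to K_p'=\Cone\bigl(h_2,\ h_4,\ h_3-h_1,\ h_3-h_2,\ (1,0,0,-1)\bigr).
\]
For $p=2$ we have $K_2'=U_2K_2$. For $p=3$ there is a further step $K_3'\to U_3K_3$.
\end{enumerate}
\end{lemma}

The matrices $U_1$ and $U_3$ are those of~\cite{counterexamples}. Our $U_2$ differs from theirs by the symmetry of $K_2$ that exchanges $h_2$ and $h_3$. The equality $K'_2=U_2K_2$ can be read off from
\begin{equation}\label{eq:images}
(U_ph_1,\dots,U_ph_5)=\bigl((1,0,p,0),\ (1,0,0,-1),\ h_4,\ (0,1,p,0),\ h_2\bigr).
\end{equation}

\section{A source for a given chart: proof of Theorem~\ref{thm:prescribed}}\label{sec:prescribed}

Extend a primitive vector of $\intt K$ to a basis of $M$, and add a large multiple of it to each of the other basis vectors. This identifies $M$ with $\ZZ^d$ so that $e_1,\dots,e_d\in\intt K$. In particular, $\NN^d\subset K$.

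Let $q=1$ if $\chr k=0$, and $q=\chr k$ otherwise. Let $H$ be a finite generating set of $S_K$. Choose $u=(t,\dots,t)$ with $t\ge2$ and $t\equiv1\pmod q$, so large that $u+qh$ has positive coordinates for every $h\in H$. Put
\[
P=\{x\in\NN^d:\ x_d=0\ \text{ or }\ x\in u+K\},\qquad X(K)=X_P.
\]
The set $P$ is closed under addition because $\NN^d\subset K$.

\subsection{The singular point}
Since $e_i\in\intt K$, there is an integer $c\ge1$ with $ce_i\in u+K$ for all $i$. Then $ce_i+\NN^d\subset P$. It follows that $P$ is generated by its elements with all coordinates below $2c$, that it generates $M$ as a group, and that $\overline P=\NN^d$. It also follows that the normalization $\Aaff^d_k\to X_P$ is an isomorphism wherever some $\chi^{ce_i}$ is nonzero, that is, away from the origin. On the other hand $e_d\notin P$, because $u-e_d\in K\setminus\{0\}$ and $K$ is pointed. So $X_P$ is not normal, and the origin is its only singular point.

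\subsection{The chart}
The set $A=\{e_1,\dots,e_{d-1},u\}\subset P$ is a $k$-basis, since $t\ne0$ in $k$. Let $x\in P$ and $a\in A$ satisfy $[x:a]\ne0$. If $x\in u+K$, then $x-a\in K$, because $u-a\in\NN^d$. If $x_d=0$, then $a=e_i$ for some $i<d$ with $x_i\ge1$, and $x-a\in\NN^d$. Hence $\Gamma_A(P)\subset S_K$.

Conversely, let $h\in H$. The vector $u+qh$ lies in $P$. Its last coordinate is positive and congruent to $1$ modulo $q$, so $[u+qh:u]\ne0$ and $qh\in\Gamma_A(P)$. Therefore
\[
qS_K\subset\Gamma_A(P)\subset S_K.
\]
Thus $\Gamma_A(P)$ has saturation $S_K$, and equals $S_K$ in characteristic zero. Lemma~\ref{lem:chart} completes the proof.\qed

\section{Normal isolated singularities in dimension four}\label{sec:normal}

We prove two lemmas about small enlargements of a cone and then check their hypotheses in each characteristic.

\subsection{Stability of a chart path}

\begin{lemma}\label{lem:stability}
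Let $L_0\to L_1\to\dots\to L_n$ be steps with $L_0\setminus\{0\}\subset\intt L_n$. There is a cone $D$ with $L_0\setminus\{0\}\subset\intt D$ such that, for every cone $C$ with $L_0\subset C\subset D$, the variety $X_{L_n}$ is a chart of the $n$-th normalized Nash iterate of $X_C$. If all the steps are saturated, it is also a chart of the $n$-th ordinary iterate.
\end{lemma}

\begin{proof}
Let $A_i$ be the $k$-basis used in the step $L_i\to L_{i+1}$. Write $L_i=\{\varphi_i\ge0\}$, where $\varphi_i$ is the minimum of finitely many nonzero integral linear forms. The function $\varphi_i$ is superadditive, integer-valued on $M$, and positive on $\intt L_i$. For an integer $R\ge1$, put
\[
D_i(R)=\{x\in L_n:\ R\varphi_i(x)+\varphi_n(x)\ge0\}.
\]
This set is cut out by finitely many integral linear inequalities, and $L_i\subset D_i(R)\subset L_n$. So it is a cone.

\begin{claim}
Given $i<n$ and $R'\ge1$, there is $R\ge1$ such that $\Gamma_{A_i}(P)\subset D_{i+1}(R')$ for every semigroup $P$ with $S_{L_i}\subset P\subset D_i(R)$.
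\end{claim}

Since $L_i\subset L_{i+1}$, each form defining $L_{i+1}$ is a nonnegative combination of those defining $L_i$. Hence there is an integer $c\ge1$ with $\varphi_{i+1}\ge c\varphi_i$ outside $L_i$. Increase $c$ so that $\varphi_{i+1}(-a)\ge-c$ and $\varphi_n(-a)\ge-c$ for all $a\in A_i$, and set $R=c(2R'+1)$.

A generator of $\Gamma_{A_i}(P)$ has the form $y=x-a$, where $x\in P$ and either $a=0$, or $a\in A_i$ and $[x:a]\ne0$. If $x\in L_i$, then $y\in\Gamma_{A_i}(S_{L_i})\subset L_{i+1}$. Otherwise $\rho=-\varphi_i(x)$ is a positive \emph{integer}, and $\varphi_n(x)\ge R\rho$. Then
\[
\varphi_{i+1}(y)\ge-c\rho-c\ge-2c\rho,\qquad
\varphi_n(y)\ge R\rho-c\ge2cR'\rho.
\]
In both cases $y\in D_{i+1}(R')$, which proves the claim.

Set $R_n=1$, and use the claim to choose $R_{n-1},\dots,R_0$ in turn. Let $D=D_0(R_0)$. Both $\varphi_n$ and $R_0\varphi_0+\varphi_n$ are positive on $L_0\setminus\{0\}$, so this set lies in $\intt D$. Given $C$, define $P_0=S_C$ and $P_{i+1}=\overline{\Gamma_{A_i}(P_i)}$. Monotonicity and the claim give, by induction,
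\[
S_{L_i}\subset P_i\subset D_i(R_i)\qquad(0\le i\le n).
\]
As $D_n(1)=L_n$, we get $P_n=S_{L_n}$. If the steps are saturated, the same induction works with $P_{i+1}=\Gamma_{A_i}(P_i)$. Both assertions now follow from Lemma~\ref{lem:chart}.
\end{proof}

\subsection{Gorenstein enlargements that are smooth away from the origin}

Let $M=\ZZ^4$ and $N=\operatorname{Hom}(M,\ZZ)$. We use two standard facts about a cone $C$ and its dual $C^\vee\subset N_\RR$; see~\cite[Theorem~1.3.12, Proposition~8.2.12 and Theorem~9.2.9]{cls}. The variety $X_C$ is smooth away from its torus-fixed point, the origin, if each facet of $C^\vee$ is generated by part of a basis of $N$. It is Gorenstein if all primitive ray generators of $C^\vee$ take the value $1$ on some $m\in M$.

\begin{lemma}\label{lem:approximation}
Let $L=\{g_1\ge0,\dots,g_s\ge0\}\subset\RR^4$ be a cone, where $g_j\in N\setminus\{0\}$ and $s\le8$. Suppose that for some $m\in M$ and some $r\in\{1,2,3\}$:
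\begin{enumerate}
\item[(a)] $g_1,\dots,g_r$ take the value $1$ on $m$ and are part of a basis of $N$;
\item[(b)] $g_{r+1},\dots,g_s$ span the hyperplane $m^\perp\subset N_\RR$.
\end{enumerate}
Then for every cone $D$ with $L\setminus\{0\}\subset\intt D$ there is a cone $C$ with $L\subset C\subset D$ such that $X_C$ is Gorenstein and smooth away from the origin.
\end{lemma}

\begin{proof}
Call $g/|g|$ the direction of a nonzero form $g$. The function $\min_j g_j/|g_j|$ is negative on the compact set of unit vectors outside $\intt D$. So there is $\varepsilon>0$ such that $\{n_1\ge0,\dots,n_s\ge0\}\subset D$ whenever the direction of each $n_j$ is within $\varepsilon$ of that of $g_j$. We construct such forms $n_j\in N$, keeping throughout the property
\begin{equation}\label{eq:invariant}
n_j(m)=1\text{ for all }j,\quad\text{and any three of the $n_j$ are independent modulo every prime.}
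\end{equation}

To start, extend $g_1,\dots,g_r$ to a basis $n_1,\dots,n_4$ of $N$. By adding multiples of $g_1$ to the new vectors, arrange that $n_i(m)=1$ for all $i$. These four forms are vertices of the cube
\[
\Bigl\{n_1+\sum_{i=2}^4\eta_i(n_i-n_1):\ \eta_i\in\{0,1\}\Bigr\}.
\]
Let $n_5,\dots,n_s$ be distinct further vertices. Then~\eqref{eq:invariant} holds: for any prime $\ell$, some coordinate is injective on a given line in $\mathbb F_\ell^3$, so the line contains at most two points of $\{0,1\}^3$.

We now move $n_{r+1},\dots,n_s$, one after another. Let $\tau=\sum_{j>r}\RR_{\ge0}\,g_j$, which has nonempty interior in $m^\perp$ by~(b). To move $n_j$, choose $v\in N$ in the relative interior of $\tau$, with direction within $\varepsilon/2$ of that of $g_j$, such that
\[
\delta_{abc}=\det(v,n_a,n_b,n_c)\ne0\qquad\text{for all distinct }a,b,c.
\]
This is possible because the last condition excludes only finitely many hyperplanes, none of which is $m^\perp$. Replace $n_j$ by $n_j+tv$, where $t$ is a positive common multiple of all the $\delta_{abc}$.

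Property~\eqref{eq:invariant} is preserved. Indeed, $v(m)=0$, and nothing changes modulo a prime dividing $t$. Modulo any other prime, $\det(v,n_j+tv,n_a,n_b)=\delta_{jab}$ is nonzero. Moreover, for large $t$:
\begin{itemize}
\item the direction of $n_j+tv$ is within $\varepsilon$ of that of $g_j$;
\item $n_j+tv$ lies in $g_1+\tau$, because $n_j-g_1\in m^\perp$, and so it is nonnegative on $L$;
\item $\det(n_j+tv,n_a,n_b,n_c)=\det(n_j,n_a,n_b,n_c)+t\delta_{abc}\ne0$ for all distinct $a,b,c\ne j$.
\end{itemize}

After the last move, put $C=\{n_1\ge0,\dots,n_s\ge0\}$. Since $n_j=g_j$ for $j\le r$, the first two items give $L\subset C\subset D$. Any four of the $n_j$ are linearly independent: the largest of their indices exceeds $r$, and the third item applies to the move with that index. Hence each facet of $C^\vee=\Cone(n_1,\dots,n_s)$ is generated by exactly three of the $n_j$. By~\eqref{eq:invariant}, the maximal minors of such a triple have no common prime factor, so the triple is part of a basis of $N$. Finally, the primitive ray generators of $C^\vee$ are among the $n_j$, so they take the value $1$ on $m$.
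\end{proof}

It remains to find, in each characteristic, a cone to which both lemmas apply. We shall use the following remark. An invertible linear map that sends a cone $K$ into itself also sends $\intt K$ into itself, and $K+\intt K\subset\intt K$.

\subsection{Characteristic different from two and three}\label{subsec:generic}

Take $L=K_1$. We have
\[
K_1=\bigl\{x:\ x_1\ge\max(0,-x_3,-x_4),\quad x_2\ge\max(0,-\tfrac32x_3,-3x_4)\bigr\}.
\]
Indeed, both maxima are linear on each of the four sectors into which the vectors $(1,0)$, $(0,1)$, $(-2,-1)$, $(-1,-1)$ divide the $(x_3,x_4)$-plane. The right side is therefore generated by $h_1,h_2$ and its lowest points over these four vectors, which are $h_3,\dots,h_6$. So $L$ is defined by the forms
\[
x_1,\quad x_1+x_3,\quad x_1+x_4;\qquad x_2,\quad 2x_2+3x_3,\quad x_2+3x_4.
\]
They satisfy the hypotheses of Lemma~\ref{lem:approximation} with $m=h_1$ and $r=3$.

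The map $V=U_1^{-1}$ acts on the generators by
\[
\begin{aligned}
Vh_1&=h_4,& Vh_2&=(2,2,-1,0),& Vh_3&=h_1+h_4,\\
Vh_4&=(2,3,-1,0),& Vh_5&=h_4+h_5,& Vh_6&=h_1+h_4+h_5.
\end{aligned}
\]
All six forms are positive on $Vh_2$ and $Vh_4$, and the other four images lie in $h_4+K_1$. Hence $V^2$ maps $K_1\setminus\{0\}$ into $\intt K_1$. Thus Lemma~\ref{lem:stability} applies to the saturated steps
\[
L\to U_1K_1\to U_1^2K_1
\]
given by Lemma~\ref{lem:recurrence}.

\subsection{Characteristics two and three}\label{subsec:small}

Let $\chr k=p\in\{2,3\}$. Let $A=\{h_1,h_2,h_4,b\}$ be the $k$-basis of Lemma~\ref{lem:recurrence}(2), which is also a basis of $\ZZ^4$. Take
\[
L=\Cone(h_1,h_2,h_4,b,h_3)\subset K_p,\qquad\text{where}\quad h_3=h_1-h_2-ph_4+pb.
\]
Use coordinates $z_1,\dots,z_4$ with respect to $h_1,h_2,h_4,b$. A point $z$ lies in $L$ exactly when $z-\lambda(1,-1,-p,p)$ has nonnegative coordinates for some $\lambda\ge0$. This says that $\max(0,-z_2,-z_3/p)\le\min(z_1,z_4/p)$. So $L$ is defined by the forms
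\[
pz_1+z_3,\quad z_3+z_4;\qquad z_1,\quad z_4,\quad z_1+z_2,\quad pz_2+z_4.
\]
They satisfy the hypotheses of Lemma~\ref{lem:approximation} with $m=h_4$, the third basis vector, and $r=2$.

The cone $L$ contains the lattice point
\[
w=h_1-h_4+b=\tfrac1p\bigl((p-1)h_1+h_2+h_3\bigr).
\]
The expansions of $h_3$ and $w$ in the basis $A$ show that $\Gamma_A(S_L)$ contains $h_3-h_1$, $h_3-h_2$ and $w-b=(1,0,0,-1)$. It also contains $h_2$ and $h_4$, so it contains all five generators of $K'_p$. By monotonicity it is contained in $K'_p$. Hence $L\to K_p'$, and Lemma~\ref{lem:recurrence} continues this step to a path
\[
L\to K_p'\to\dots\to U_p^3K_p.
\]

By~\eqref{eq:images}, the map $V=U_p^{-1}$ acts by
\[
\begin{gathered}
Vh_1=h_2+h_3,\qquad Vh_2=h_5,\qquad Vh_3=h_1+(p-1)h_5,\\
Vh_4=h_3,\qquad Vh_5=h_3+h_4+(p-1)h_5.
\end{gathered}
\]
The vector $h_1+h_5=h_2+h_3+h_4$ is half the sum of all the generators, so it is interior to $K_p$. Hence so is $Vh_3$. Since $Vh_1,Vh_4,Vh_5\in h_3+K_p$ and $Vh_2=h_5$, it follows that $V^3$ maps $K_p\setminus\{0\}$ into $\intt K_p$. Therefore $L\setminus\{0\}\subset\intt(U_p^3K_p)$, and Lemma~\ref{lem:stability} applies to the path above.

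\subsection{Proof of Theorem~\ref{thm:normal}}

Take the cone $L$ and the path from Section~\ref{subsec:generic} or~\ref{subsec:small}, according to the characteristic. Lemma~\ref{lem:stability} gives a cone $D$, and Lemma~\ref{lem:approximation} gives a cone $C$ between $L$ and $D$. The normal affine toric fourfold $X_C$ is Gorenstein and smooth away from the origin. One of its normalized Nash iterates has a chart isomorphic to $X_{K_*}$, and for $\chr k\notin\{2,3\}$ so does its second ordinary iterate. As explained in the introduction, no iterate of the corresponding kind is smooth. In particular $X_C$ is singular, so the origin is an isolated singularity.\qed

\section{Conclusions and remaining questions}

Lemma~\ref{lem:stability} shows that the counterexamples of~\cite{counterexamples} survive every sufficiently small enlargement of their cones. This explains why isolated counterexamples exist: the singularities away from the origin depend on the exact position of the facets, while the recurring chart over the origin does not. The computation of Chen and Zuo gives information beyond the statement of Theorem~\ref{thm:normal}, namely that two explicit cyclic quotients are counterexamples. Our argument does not recover those particular examples.

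Lemma~\ref{lem:stability} holds in every dimension, but its interior condition fails for the product of a path with $\RR_{\ge0}$. Can other paths be used to obtain normal isolated counterexamples in all dimensions above four? We have also left open how ordinary Nash iteration behaves on our normal examples in characteristics $2$ and $3$.

\begin{thebibliography}{10}

\bibitem{counterexamples}
F.~Castillo, D.~Duarte, M.~Leyton-\'Alvarez, and A.~Liendo, \emph{Nash blowup fails to resolve singularities in dimensions four and higher}, Ann. of Math. (2) \textbf{203} (2026), no.~2, 677--694; arXiv:2409.19767.

\bibitem{ordinary3}
F.~Castillo, D.~Duarte, M.~Leyton-\'Alvarez, and A.~Liendo, \emph{Non-normalized Nash blowup fails to resolve singularities in dimension three}, arXiv:2511.01772.

\bibitem{computational}
F.~Castillo, D.~Duarte, M.~Leyton-\'Alvarez, and A.~Liendo, \emph{On a computational approach to the Nash blowup problem}, arXiv:2511.17862.

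\bibitem{chen-zuo}
T.~Chen and H.~Zuo, \emph{Isolated singularities not resolved by iterated Nash blowups}, arXiv preprint, November 2026.

\bibitem{cls}
D.~A. Cox, J.~B. Little, and H.~K. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics, vol.~124, American Mathematical Society, 2011.

\bibitem{duarte-prime}
D.~Duarte, J.~Jeffries, and L.~N\'u\~nez-Betancourt, \emph{Nash blowups of toric varieties in prime characteristic}, Collect. Math. \textbf{75} (2024), no.~3, 629--637.

\bibitem{gonzalez-teissier}
P.~D. Gonz\'alez P\'erez and B.~Teissier, \emph{Toric geometry and the Semple--Nash modification}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. RACSAM \textbf{108} (2014), no.~1, 1--48.

\bibitem{grigoriev-milman}
D.~Grigoriev and P.~D. Milman, \emph{Nash resolution for binomial varieties as Euclidean division. A priori termination bound, polynomial complexity in essential dimension 2}, Adv. Math. \textbf{231} (2012), no.~6, 3389--3428.

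\bibitem{nobile}
A.~Nobile, \emph{Some properties of the Nash blowing-up}, Pacific J. Math. \textbf{60} (1975), no.~1, 297--305.

\bibitem{spivakovsky}
M.~Spivakovsky, \emph{Sandwiched singularities and desingularization of surfaces by normalized Nash transformations}, Ann. of Math. (2) \textbf{131} (1990), no.~3, 411--491.

\end{thebibliography}

\end{document}
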